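# Two Scaling Classes in the Temporal Series Analysis of Network Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ordered adjacency spectrum of a network can be treated as the profile of a time series and examined by multifractal detrended fluctuation analysis (MF-DFA). We prove that the standard sparse models fall into two classes. For Erdős–Rényi (ER) networks with mean degree $c<e$, and for the growing random network (GRN) with any kernel exponent $0\le\theta\le1$, the bulk exponent of order $q>1$ is exactly $1/q$. For ER networks with $c>e$, and for Watts–Strogatz (WS) networks with any rewiring probability $0<p_r<1$, it is strictly larger. Both statements hold for all window sizes up to a small fraction of the network size $N$. The ER transition therefore lies at connection probability $e/N$, not at $1/N$. The first class has a pseudogap at zero energy that is deeper than every power. In the second class the bulk profile is Hölder continuous down to a single spacing.

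PACS number(s): 89.75.-k, 05.45.Tp, 02.10.Yn

# I. INTRODUCTION

The adjacency spectrum reflects global features of a network, and time series methods offer a way to quantify them. Yang, Zhao, Qi and Hu [1] applied MF-DFA [2] to the series of level spacings. For the ER model they predicted a second-order exponent of $0.5$ below the percolation threshold and $1.0$ above it. Their simulations gave $0.74$–$0.83$ for the GRN model and a transition at $p_r=0.32$ for the WS model. Later numerical work found multifractal spectra in real networks [3].

Rigorous work on these sparse models has concentrated on the limiting spectral measure [4,5]. For the ER model this measure has a continuous part exactly when $c>1$ [6]. The result closest to ours is due to Coste and Salez [7], who confirmed a prediction of Bauer and Golinelli [8]. They showed that the mass of $[-\varepsilon,\varepsilon]\setminus\{0\}$ is $o(\varepsilon^2)$ for $c<e$ and is not $o(\varepsilon)$ for $c>e$. A dip around the zero eigenvalue has also been observed in random trees and tree-like networks [9,10]. For the WS model, the semicircle law is known when the number of rewired edges per node diverges [11].

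These results do not decide whether the exponent equals $1/2$. Equality requires a pseudogap deeper than every power. Strict inequality requires a lower bound on the number of levels in *every* short interval. In this paper we establish both kinds of estimate at finite $N$ and use them to classify the three models of Ref. [1].

# II. METHODS

Let $A$ be the adjacency matrix of a network $\mathcal G$, with eigenvalues $E_1\le\dots\le E_N$. Let $n(J)$ be the number of eigenvalues in a set $J$. "Whp" means with probability tending to one. Constants $C$ may depend on the fixed parameters.

**Fluctuation function.** Fix a detrending order $r\ge0$, a moment $q>1$ and a bulk range $R\ge1$. Let $F_m$ be the root mean square residual of the window $(E_m,\dots,E_{m+l-1})$ after a least squares polynomial fit of order $r$. Define

$$V(l,q)=\Big[\frac1N\sum_m F_m^q\Big]^{1/q},\qquad \alpha(l,q)=\frac{\ln V(l,q)}{\ln(l/N)},\tag{1}$$

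where the sum runs over all overlapping windows contained in $[-R,R]$. Unlike Ref. [1], we omit the spectral edges and do not close the profile periodically, since one large step there would mask the bulk.

The two classes are distinguished by the following properties.

**(P)** For some $a>0$, whp both $0$ and $1$ are eigenvalues of multiplicity at least $aN$. Moreover, for every $b$ there are events $\Omega_N$, holding whp, such that

$$\mathbb E\big[n((0,\varepsilon));\Omega_N\big]\le C_b(N\varepsilon^b+1),\qquad 0<\varepsilon\le1.\tag{2}$$

**(H)** For some $h>0$, whp

$$E_j-E_i\le C\big((j-i)/N\big)^h\quad\text{for all }i<j\text{ with }E_i,E_j\in[-R,R].\tag{3}$$

**Lemma 1.** Under (P), for every $\delta>0$ there is $\lambda>0$ such that, for large $N$, with probability at least $1-\delta$,

$$|\alpha(l,q)-1/q|\le\delta\quad\text{for all }r+2\le l\le\lambda N.\tag{4}$$

Under (H), there are $\gamma,\lambda>0$ such that whp

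$$\alpha(l,q)\ge1/q+\gamma\quad\text{for all }r+2\le l\le\lambda N.\tag{5}$$

*Proof.* Put $\Delta_m=E_{m+l-1}-E_m\ge F_m$. Each spacing lies in at most $l$ windows, so

$$V^q\le 2R\,(l/N)\max_m\Delta_m^{q-1}.$$

This gives (5), and also the bound $\alpha\ge1/q-\delta$ in (4).

Now assume (P) and fix a large $b$. By (2) with exponent $b+1$, the sum of $2^{jb}n((0,2^{-j}))$ over $j\ge0$ with $2^{jb}\le N$ has mean $O(N)$ on $\Omega_N$. By Markov's inequality there is an integer $B$ such that, with probability at least $1-\delta/2$, every $l$ admits an $\varepsilon\ge(l/N)^{1/b}$ with $n((0,\varepsilon))\le Bl$.

Let $m_0$ be the last index with $E_{m_0}=0$. Then $E_i\ge\varepsilon$ for $i>m_0+Bl$. If $\lambda$ is small, all windows used below lie in $[0,1]$.

Put $d=\max(1,\lfloor l/(2r+2)\rfloor)$ and $\nabla E_i=E_i-E_{i-d}$. The profile vanishes on the $aN$ indices ending at $m_0$. Summing $r+1$ times along each residue class modulo $d$, over $O(B)$ terms, gives

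$$d\varepsilon\le C\sum_{m_0<i\le m_0+Bl+d}|\nabla^{r+1}E_i|.$$

The operator $\nabla^{r+1}$ annihilates the fitted polynomial. Hence the terms that involve only entries of window $m$ sum to at most $2^{r+1}lF_m$. Each term belongs to $l-(r+1)d\ge l/(r+2)$ windows. It follows that $\sum F_m\ge l\varepsilon/C$, where the sum has $O(Bl)$ terms. Hölder's inequality gives $V^q\ge(l/N)\varepsilon^q/C$. Taking $b>2/\delta$ and $\lambda$ small proves (4). ∎

**Counting small eigenvalues.** Property (P) will come from a deterministic bound. Write $d_u$ for the degree of node $u$ and $\mathbf e_u$ for its unit vector.

**Lemma 2.** Let $s\ge1$ and let $K'\subset K$ be sets of nodes. Suppose that each $u\in K'$ has a vector $\psi_u$ vanishing on $K$, with

$$A\psi_u=\mathbf e_u,\qquad \Big\|\sum_{u\in K'}x_u\psi_u\Big\|^2\le s\sum_{u\in K'}\frac{x_u^2}{d_u}\quad\text{for all }x.\tag{6}$$

Call a component of $\mathcal G-K$ good if it is a tree with at most $s$ nodes, each of degree at most $s$ in $\mathcal G$. Let $Z$ be the number of nodes in the other components. Then

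$$n\big((0,1/(15s^3))\big)\le|K\setminus K'|+Z.$$

*Proof.* Every minor of the adjacency matrix of a tree is $0$ or $\pm1$, because a forest has at most one perfect matching (compare Ref. [12]). A maximal nonsingular principal submatrix of a good component therefore has an inverse of norm at most $s$. By interlacing, the positive eigenvalues of good components are at least $1/s$. Let $n_+$ be their number.

Take $\phi$ in the span of the corresponding eigenvectors and $x$ supported on $K'$. Put

$$Q=\sum d_ux_u^2,\qquad \chi=2s^2\sum d_ux_u\psi_u,\qquad f=\phi+x+\chi.$$

The vector $A\chi$ is supported on $K$, so

$$\langle f,Af\rangle=\langle\phi,A\phi\rangle+2\langle\phi,Ax\rangle+\langle x,Ax\rangle+4s^2Q.$$

Estimating edge by edge gives $2|\langle\phi,Ax\rangle|\le\|\phi\|^2/(2s)+2s^2Q$ and $|\langle x,Ax\rangle|\le Q$. With (6), we obtain

$$\langle f,Af\rangle\ge\frac{\|\phi\|^2}{2s}+s^2Q,\qquad \|f\|^2\le3\|\phi\|^2+15s^5Q.$$

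Thus at least $n_++|K'|$ eigenvalues of $A$ are $\ge1/(15s^3)$. By interlacing, at most $n_++Z+|K|$ are positive. ∎

**Sampling the resolvent.** Property (H) will come from a finite-$N$ form of the cavity recursion [4]. In the next two lemmas we assume that:

- $A$ is a function of $O(N)$ independent blocks of variables;
- redrawing one block changes $A$ by rank at most two;
- all nodes are equivalent in law.

Put $z=E+i\eta$ with $N^{-1/100}\le\eta\le1$, and let $g=[(z-A)^{-1}]_{11}$.

**Lemma 3.** Let $A_0$ be a random adjacency matrix on $N-O(1)$ nodes. Suppose that, padded with zeros, it can be coupled to $A$ with $\mathbb E\operatorname{rank}(A-A_0)=O(1)$. Put $\Gamma=(z-A_0)^{-1}$. Let $v_1,\dots,v_d$, with $d\le\ln N$, be uniform nodes independent of each other and of $A_0$. For large $N$ there are independent copies $g_i$ of $g$ such that

$$\sum_{i,j}|\Gamma_{v_iv_j}-\delta_{ij}g_i|\le N^{-1/25}$$

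outside an event of probability $N^{-1/25}$. The same holds jointly for two matrices built from the same blocks.

*Proof.* For $i\ne j$, we have $\mathbb E|\Gamma_{v_iv_j}|^2\le C/(N\eta^2)$, because $\|\Gamma\|\le1/\eta$. Markov's inequality handles these terms.

A perturbation of rank $j$ changes the diagonal of the resolvent by at most $2j/\eta$ in $\ell^1$. Let $|f|\le1$ have Lipschitz constant $\Lambda\ge1$. By the Efron–Stein inequality, the average of $f(\Gamma_{vv})$ over $v$ differs from $\mathbb Ef(g)$ by at most $C\Lambda/(\eta\sqrt N)$ in mean.

Apply this to a partition of unity of mesh $\xi=N^{-1/20}$ on the range of $g$. Even for a pair of matrices it has only $O((\eta\xi)^{-4})$ members, each with $\Lambda=O(1/\xi)$. Given $A_0$, we can therefore couple each $\Gamma_{v_iv_i}$ independently to a copy of $g$ within distance $O(\xi)$. Each coupling fails with mean probability $O(\eta^{-5}\xi^{-5}N^{-1/2})=O(N^{-1/5})$. ∎

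**Excluding depleted intervals.** Let $L\ge20$ be a large constant. For $0<s\le1/2$ and $s\le|E|\le R$, put

$$I=[E-s,E+s],\qquad \eta=s^L,\qquad \beta=\eta^{1/4},\qquad X=\operatorname{Re}g.$$

We consider only intervals with $\eta\ge N^{-1/100}$. Taking $L$ large then makes $\eta$ small and $N$ large.

Call $I$ *depleted* if $\mathbb E\,n(I)\le\eta^2N$. For a depleted interval, the spectral representation of $g$ gives

$$\mathbb E|\operatorname{Im}g|\le\eta+\eta/s^2\le2\eta^{9/10}.\tag{7}$$

Call $I$ *$\kappa$-tunable* if there is $w\in[1,1/s]$ such that $g^\pm=w^{\mp1}g$ and $Y^\pm=\operatorname{Re}g^\pm$ satisfy the following for both signs.

- **(T1)** $\mathbb P(|Y^\pm|\le1/20)\ge\kappa$.
- **(T2)** For every $|t|\le6$ there is a random $S\in[t-1/20,t+1/20]$, independent of $Y^\mp$, such that for all real intervals $J$,
$$\mathbb P\big(\operatorname{dist}(1/g^\pm,J)\le\beta\big)\ge\kappa\,\mathbb P(S-Y^\mp\in J)-\beta.$$

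**Lemma 4.** Suppose that there is $\kappa\in(0,1/2]$ such that, for all large $L$, every depleted interval is $\kappa$-tunable. Then for large $L$ no interval is depleted, and (H) holds.

*Proof.* We use a covering argument of the kind familiar from iterated function systems. Let $I$ be depleted. Put $U=[1/5,2/5]$ and

$$P(\rho)=\min_\pm\inf_{u\in U}\mathbb P(|Y^\pm-u|\le\rho).$$

If $u\in U$ and $|1/g^\pm-1/u|\le\xi\le1/2$, then $|Y^\pm-u|\le\xi/5$. Taking $t=1/u$ and using (T1) gives $P(1/4)\ge\kappa^2-\beta$.

Next take $t=1/u+3/10$ and $J=[1/u-\rho,1/u+\rho]$. Since $S-1/u\in U$,

$$P(\rho/2)\ge\kappa P(\rho)-\beta\qquad(\beta\le\rho\le1/4).$$

By induction, $P(2^{-j})\ge\kappa^j-2\beta$ for the integer $j$ with $s/8<2^{-j}\le s/4$. One more application, with $t=3/10$ and $J=[-2^{-j},2^{-j}]$, yields

$$\mathbb P(|g|\ge2/s)\ge\kappa^{j+1}-2\beta\ge\beta.$$

The last inequality holds for large $L$, uniformly in $s$, because $j+1\le5\log_2(1/s)$.

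Let $\mu_1$ be the spectral measure at node 1. Since $|g|\le\mu_1(I)/\eta+1/s$, the event $|g|\ge2/s$ forces $\mu_1(I)\ge\eta$. Therefore $\mathbb E\,n(I)/N=\mathbb E\mu_1(I)\ge\eta\beta>\eta^2$, a contradiction.

Now restrict to the $O(N)$ admissible intervals with dyadic $s$ and $E\in s\mathbb Z\setminus\{0\}$. Their mean counts exceed $N^{49/50}$. By the bounded differences inequality, whp all of them satisfy $n(I)\ge s^{2L}N/2$.

Given $E_i<E_j$ in $[-R,R]$, take the largest dyadic $s\le1/2$ with $5s\le E_j-E_i$. Either $s^L<N^{-1/100}$, or $(E_i,E_j)$ contains one of these intervals and $s^{2L}\le2(j-i)/N$. Both cases give (3) with $h=1/(100L)$. ∎

# III. RESULTS

**Theorem.**

1. The ER model with $0<c<e$ and the GRN model with $0\le\theta\le1$ have property (P). Their exponent is $1/q$, in the sense of (4).
2. The ER model with $c>e$ and the WS model with $k\ge2$ and $0<p_r<1$ have property (H). Their exponent is strictly larger than $1/q$, in the sense of (5).

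**A. Erdős–Rényi model**

Each pair of nodes is linked independently with probability $c/N$. Let $x_*$ solve $x_*=e^{-cx_*}$. Since $cx_*e^{cx_*}=c$, we have $cx_*<1$ for $c<e$ and $cx_*>1$ for $c>e$.

***The case $c<e$.*** Isolated nodes and isolated edges supply the multiplicities in (P). To prove (2) we use Karp–Sipser leaf removal [13].

In each round, go through the nodes that are leaves at its start. If such a node $v$ is still a leaf, delete it together with its neighbor $u$, and put $u$ in $K$. Let $H$ be the graph left after $t+1$ rounds, where $t$ is fixed below. Every other original neighbor $u'$ of $v$ entered $K$ in an earlier round. Thus $\mathcal G-K$ consists of $H$ and isolated nodes, and the recursion

$$\psi_u=\mathbf e_v-\sum_{u'}\psi_{u'}$$

gives vectors vanishing on $K$ with $A\psi_u=\mathbf e_u$.

For $\Delta\ge2$, let $K'$ consist of those $u\in K$ with no node of degree above $\Delta$ within distance $2t+1$. Each such $\psi_u$ has norm at most $\Delta^{t+1}$, and each node lies in at most $\Delta^{2t+2}$ of their supports. Hence (6) holds with $s=\Delta^{4t+5}$. Counting short paths to nodes of large degree gives $\mathbb E|K\setminus K'|\le C_jN\Delta^{-j}$ for every $j$.

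It remains to bound $Z$. In a rooted tree, call a childless node a *0-pole*. Call a node a *$j$-pole* if each of its children has a child that is a $(j-1)$-pole. These are the losing positions of the game studied in Ref. [14].

In a Poisson($c$) branching tree, the root is a $j$-pole with probability $x_j=\exp(-ce^{-cx_{j-1}})$, where $x_{-1}=0$. This map has derivative between $0$ and $c/e<1$, so $x_j\to x_*$. Choose $t$ and $y$ with $e^{-cx_t}<y<1/c$.

Suppose that a neighbor $v$ of $u$ is a $j$-pole in a tree-like neighborhood directed away from $u$. We claim that $v$ is not deleted before $u$, and that $u$ is deleted within $j+1$ rounds. This is clear for $j=0$. In general, if $v$ were deleted while $u$ stayed, its partner would be a child $u'$ that had become a leaf. The pole child of $u'$ would then have been deleted before $u'$, contrary to the induction hypothesis. All children of $v$ are gone after $j$ rounds, so $u$ is gone after the next one.

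We deduce that, for large $N$, every fixed graph $F$ with $v_F\le\ln^3N$ nodes and $e_F$ edges satisfies

$$\mathbb P(F\subset H)\le(c/N)^{e_F}y^{v_F}.\tag{8}$$

To see this, condition on $F\subset\mathcal G$ and regard its nodes as seen. From each $u\in F$ in turn, explore the unseen nodes to depth $2t+2$, giving up after a large constant number of nodes. Only $O(\ln^3N)$ nodes are ever seen. Uniformly in the past, each exploration therefore agrees with that of a Poisson tree, and has no extra edge to a seen node, with probability $1-o(1)$. It finds a $t$-pole child of $u$ with conditional probability at least $1-y$. This proves (8).

Since $cy<1$, whp $H$ has no path with $\ln^2N$ or more nodes. Let $\Omega_N$ be this event. Any $j$ nodes in the component $\mathcal C(v)$ of $H$ can be joined to $v$ by attaching $j$ paths successively, as in Ref. [15]. By (8),

$$\mathbb E\big[|\mathcal C(v)|^j;\Omega_N\big]\le\sum_{m_1,\dots,m_j\ge0}\Big(1+\sum_i m_i\Big)^j(cy)^{\sum_i m_i}<\infty.$$

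A node whose component contains a cycle starts a path that ends by closing on itself. On $\Omega_N$ the expected number of such nodes is at most $\sum_m m(cy)^m=O(1)$. Finally, a node of degree above $s$ spoils at most $s$ nodes in components of size at most $s$.

Altogether $\mathbb E[Z;\Omega_N]\le C_j(Ns^{-j}+1)$ for every $j$. Lemma 2 gives (2).

***The case $c>e$.*** We verify the hypothesis of Lemma 4. The blocks are the sets of edges from a node to nodes of smaller label. Let $I$ be depleted. Below, "with constant probability" means with probability bounded below independently of $N$, $E$, $s$ and $L$, once $L$ is large.

The Schur formula reads $1/g=z-\sum_{v,v'\sim1}\Gamma_{vv'}$, where $\Gamma$ is the resolvent with node 1 removed. By Lemma 3 and (7), there are a Poisson($c$) variable $D$ and independent copies $g_i$ of $g$, with real parts $X_i$, such that

$$\Big|\frac1g-E+\sum_{i\le D}X_i\Big|\le2\eta^{1/2},\qquad \sum_{i\le D}|\operatorname{Im}g_i|\le\eta^{1/2},\tag{9}$$

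outside an event of probability $O(\eta^{2/5})$.

Say that $X$ is *two-signed at scale $w$* if $X/w$ lies in each of $[1/C,C]$ and $[-C,-1/C]$ with constant probability.

*Step 1. If $X$ is two-signed at a scale $1\le w\le\max(1,1/|E|)$, then $I$ is tunable.*

Put $a^\pm=w^{\pm1}E$, so that $|a^\pm|\le R$. Since $w\le1/s\le\eta^{-1/20}$, Eq. (9) becomes

$$\Big|\frac1{g^\pm}-a^\pm+\sum_{i\le D}Y_i^\mp\Big|\le\beta.$$

Take a large constant number of summands $Y_i^+$, all in $[1/C,C]$ or all in $[-C,-1/C]$. This shows that $Y^-$ takes either sign, with modulus in $[\delta_1,1/40]$, with constant probability, for some constant $\delta_1>0$. Repeating the argument gives the same conclusion for $Y^+$. This proves (T1).

A bounded number of these small steps brings a partial sum within $1/20$ of $a^\pm-t$. Hence, for some bounded $d$, the variable $a^\pm-\sum_{i\le d}Y_i^\mp$ lies within $1/20$ of $t$ with constant probability. Let $S$ have its law conditioned on this event. Taking $D=d+1$ proves (T2).

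*Step 2. If $|X|\in[1/C,C]$ with constant probability, then $X$ is two-signed at scale 1.*

One sign occurs with constant probability, and a large constant number of summands of that sign in (9) produces the other. For $|E|\ge1/8$ the hypothesis follows from the event $D=0$. We may therefore assume $|E|<1/8$.

*Step 3. Either moderate values occur, or large values of opposite signs and comparable size occur.*

Take a small $\epsilon>0$ and $D_0\ge1$ with $\mathbb P(D>D_0)\le\epsilon$. Put $M=8D_0$ and $\delta=\epsilon/(c+c^2)$. We claim that at least one of the following holds:

$$\mathbb P(1/M\le|X|\le M)>\delta,\tag{10}$$

$$\mathbb P\big(X_1>1,\ X_2<-1,\ 1/M\le|X_1/X_2|\le M\big)>\delta.\tag{11}$$

Suppose that both fail. Outside an event of probability $3\epsilon$, Eq. (9) holds, $D\le D_0$, and no summand or pair of summands is of the kind described in (10) or (11).

If all $|X_i|<1/M$, then $|g|>1$. Otherwise the summand of largest modulus exceeds $M$, and those of the opposite sign cancel at most one eighth of it, so $|g|<1$. Outside the exceptional event we thus have

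$$|g|>1\iff\text{no }i\le D\text{ has }|g_i|>1.\tag{12}$$

In particular $x=\mathbb P(|g|>1)$ satisfies $|x-e^{-cx}|\le3\epsilon$, so $|x-x_*|\le3\epsilon$.

We now test (12) on two correlated networks, in the spirit of the bivariate uniqueness criterion of Ref. [16]. Obtain $A'$ by resampling each pair of nodes with probability $\tau$, and put

$$\pi(\tau)=\mathbb P(|g|>1,\ |g'|>1).$$

This function is continuous, with $\pi(0)=x$ and $\pi(1)=x^2$.

Up to an error $O(1/N)$ in law, node 1 has independent Poisson numbers of common neighbors, with mean $c(1-\tau)$, and of neighbors private to each network, with mean $c\tau$. The joint form of Lemma 3 and (12) give

$$\big|\pi(\tau)-\exp[-2cx+c(1-\tau)\pi(\tau)]\big|\le6\epsilon.\tag{13}$$

Since $cx_*>1$, we have $cx_*^2=cx_*e^{-cx_*}<1/e$, that is,

$$e\,x_*^2<1/c<x_*.$$

For small $\epsilon$, some $\tau$ therefore has $\pi(\tau)=1/c$. At this $\tau$, Eq. (13) gives $1/c\le e\,x_*^2+O(\epsilon)$. This is a contradiction once $\epsilon$ is small in terms of $c$.

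*Step 4. Both alternatives give a suitable scale.*

Alternative (10) is covered by Step 2. Under (11), put

$$a_j=\mathbb P(M^j<X\le M^{j+1}),\qquad b_j=\mathbb P(M^{j-1}<-X\le M^{j+2}),\qquad j\ge0.$$

Then $\sum a_jb_j>\delta$ and $\sum(a_j+b_j)\le4$. Hence $\min(a_j,b_j)\ge\delta/4$ for some $j$. If $M^j\le10/|E|$, then $X$ is two-signed at scale $\min(M^j,1/|E|)$.

Otherwise $|1/g|\le|E|/10$ with constant probability. By (9), for some bounded $d$ we have $|\sum_{i\le d}X_i-E|\le|E|/5$ with constant probability. Using two such groups, with $D=2d$, gives $|1/g+E|\le|E|/2$ with constant probability. The event $D=0$ gives $|1/g-E|\le|E|/2$. So $X$ is two-signed at scale $1/|E|$.

Step 1 and Lemma 4 now prove (H). ∎

**B. WS small-world model**

Each node of a ring emits edges to its $k$ right-hand neighbors, and the far end of each edge is redrawn with probability $p_r$ [17].

We may allow loops and double edges. The expected number of edges whose first draw is forbidden is $O(1)$, so whp this changes every count $n(I)$ by at most $\ln N$. Such a change does not affect the proof of Lemma 4. The $kN$ edges are now independent blocks. Let $I$ be depleted.

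A *gadget* is a fixed rooted graph whose pieces, single nodes or triangles, are joined in a tree-like way by rewired edges. A triangle consists of three consecutive ring nodes with their three lattice edges kept. Each node emits $k$ edges, and those that leave the gadget are called *free*.

Place the pieces far apart on the ring, with the root at node 1. Require that the joining edges land as prescribed, that all other lattice edges touching the gadget are rewired, and that no other rewired edge lands in it. With $j$ pieces there are of order $N^{j-1}$ placements, each with probability of order $N^{1-j}$. A network realizes a bounded number of placements. Hence every fixed gadget occurs with constant probability.

Given a placement, the free edges end at independent uniform nodes of the remaining network. That network is obtained from an unconditioned one by deleting the gadget nodes and redrawing $O(1)$ edges on average. Lemma 3 and (7) therefore apply. Outside an event of probability $O(\eta^{2/5})$, the Schur formula gives

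$$g=\big[(E-A_{\rm gadget}-\Sigma+O(\eta^{1/2}))^{-1}\big]_{11}.\tag{14}$$

Here each free edge carries an independent copy of $X$, and $\Sigma$ is the diagonal matrix of their sums at each node.

First, $|X|\le R+2$ with constant probability. Indeed, if this event has probability below $1/3$, then $X>R+2$ or $X<-R-2$ has probability at least $1/3$. The one-node gadget with $k$ such values then gives $|g|\le1$.

Next suppose that every free edge carries the same real number $x$, and put $a=E-(k-1)x$. A *branch* is a gadget whose root sends one of its $k$ edges to a parent. Its *value* is the root entry of its resolvent at $E$, with the parent removed. There is always a branch with an invertible matrix and a nonzero value $y$.

- If $a\ne0$, a single node has value $1/a$.
- If $a=0$ and $x\ne0$, send the other $k-1$ edges of the root to single nodes. Each contributes $1/(E-kx)=-1/x$, so $y=1/[(k-1)(x+1/x)]$.
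- If $a=x=0$, then $E=0$. Send those edges to triangles. Each contributes $1/2$, so $y=-2/(k-1)$.

A node with $k-1$ free edges that receives $j$ copies of this branch is a new branch, with value $1/(a-jy)$. For large $j$ this value is arbitrarily small and has the sign opposite to $y$. Repeating the construction gives arbitrarily small values of the other sign. Finite sums of branch values are therefore dense in $\mathbb R$.

Given $t$, choose branches with $|a-\sum y_i-t|<1/40$. Attach them to a root with $k$ free edges, one of which carries $X_1$. Their matrices are invertible, so when the other free edges carry values close to $x$, Eq. (14) gives

$$1/g=S-X_1+O(\eta^{1/2}),\qquad |S-t|\le1/20,\tag{15}$$

with $S$ independent of $X_1$.

The same gadget works on a neighborhood of $(E,x,t)$. By compactness, finitely many gadgets and one tolerance $\delta>0$ serve for all $|E|\le R$, $|x|\le R+2$ and $|t|\le R+30$. By the pigeonhole principle, some such $x$ has $|X-x|\le\delta$ with constant probability.

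Equation (15) now proves (T2) with $w=1$. Taking $t=R+30$ and $|X_1|\le R+2$ proves (T1). Lemma 4 gives (H). ∎

**C. Growing random network model**

Starting from one edge, each new node attaches to an existing node with probability proportional to $d^\theta$, where $d$ is the current degree of that node [18]. Equivalently, each node acquires children at rate $d^\theta$ in continuous time [19].

Fix an integer $j$ and put $\nu=2j+3$. We shall choose $\delta$ small depending on $j$, then $M$ large, and then $\omega\le1$ small.

*Old and young nodes.* Call the first $N_0=\lfloor N/M\rfloor$ nodes *old*. Restart the clock when the last of them appears, and condition on the old tree. Let $o_u$ be the degree of $u$ in that tree. Let $f_u(t)$ be the number of young nodes whose nearest old ancestor is $u$.

These families evolve independently, at rates at most $o_u+2f_u$. The conditional mean size of the network has logarithmic derivative between 1 and 2. It therefore equals $N$ at a time $t_*\in[\frac12\ln M,\ln2M]$. By comparison with a linear birth process, the variables

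$$W_u=1+2f_u(t_*+1)/o_u$$

have uniformly bounded conditional moments of every order.

At each growth step, the mean degree of the chosen node is at most $\sum d^2/\sum d$. This gives $\mathbb E\sum o_u^2=O(N\ln N)$. By Chebyshev's inequality, whp the $N$-th node appears during $\mathcal T=[t_*-\omega,t_*+\omega]$. Let $\Omega_N$ be this event.

Each old node, independently and with probability bounded below, has two young leaves and two young pendant paths of two nodes attached to it throughout $\mathcal T$. These carry antisymmetric eigenvectors with eigenvalues $0$ and $1$. This gives the multiplicities in (P).

*Guarded nodes.* Call a node a *pole* if it is an $i$-pole for some $i$. In a finite tree this means that none of its children is a pole.

For $\theta<1$, call an old node *guarded* if it has a young child that is a pole and whose subtree is unchanged throughout $\mathcal T$. For $\theta=1$, split the births at $u$ into $o_u$ independent Yule processes, one for each old half-edge. Call a half-edge *protected* if its process yields a child that is a leaf throughout $\mathcal T$. Call $u$ guarded if it has a protected half-edge.

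Each node (for $\theta<1$) or half-edge (for $\theta=1$) fails with probability at most $\delta$, for the following reasons.

- If $\theta>0$, the number of births during $[t_*-2,t_*-1]$ tends to infinity in probability as $M\to\infty$, uniformly in $o_u$. Each newborn independently stays a leaf until $t_*+1$ with probability at least $e^{-3}$.
- If $\theta=0$, the probability $x(t)$ of having no young pole child at time $t$ satisfies $x(t)=\exp(-\int_0^tx)$. Thus $x(t_*)=1/(1+t_*)$, which is small for large $M$. For small $\omega$ the family is unlikely to change during $\mathcal T$.

Failures are conditionally independent. We may therefore mark nodes, or half-edges, independently with probability $\delta$ and independently of the old tree, so that every failure is marked.

*Unguarded clusters.* Let $D_{\mathcal C}=\sum_{u\in\mathcal C}o_u$ for each connected cluster $\mathcal C$ of unguarded old nodes. We claim that

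$$\mathbb E\sum_{\mathcal C}D_{\mathcal C}^\nu=O(N),\qquad\text{and for }\theta<1\text{ also}\qquad\mathbb E\sum_uo_u^\nu=O(N).\tag{16}$$

Grow the old tree, revealing the marks at birth, and associate a weight $\Phi_i$ with each node $i$.

For $\theta<1$, fix a small $\sigma>0$ and $C_\sigma\ge1$ with $d^\theta\le\sigma d+C_\sigma$. Start from $S_i=\{i\}$, and add every marked newborn that attaches to $S_i$. Put $\Phi_i=\sum_{u\in S_i}(\sigma d_u+C_\sigma)$.

For $\theta=1$, a newborn selects a uniform half-edge. Start $S_i$ with the first half-edge of $i$. When a half-edge of $S_i$ is selected and the new half-edge at the parent is marked, add both new half-edges. Put $\Phi_i=|S_i|$.

In both cases node $m+1$ selects $S_i$ with probability at most $\Phi_i/m$. The resulting increment $J$ is at most $2\Phi_i$. Its mean is $\sigma+\delta(\sigma+C_\sigma)$ in the first case and $2\delta$ in the second. Choose $\sigma$ and then $\delta$ so that $\nu3^{\nu-1}\mathbb EJ\le1/2$.

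Each step then multiplies $\mathbb E\Phi_i^\nu$ by at most $1+1/(2m)$. In the completed old tree, therefore, $\mathbb E\Phi_i^\nu\le C(N_0/i)^{1/2}$.

A cluster with oldest node $i$ has $D_{\mathcal C}\le C\Phi_i$, with $\Phi_1+\Phi_2$ in place of $\Phi_i$ if it contains both initial nodes. For $\theta<1$ we also have $o_i\le\Phi_i/\sigma$. Summing over $i$ proves (16).

*Application of Lemma 2.* Work on $\Omega_N$, and let $K$ be the set of guarded nodes.

For $\theta<1$, let $v$ be the young pole child that guards $u$. Define $\psi^{v}=\mathbf e_v-\sum\psi^{v'}$ recursively, using one pole child $v'$ of each child of $v$. Then $\psi_u=\psi^v$ has entries $0,\pm1$ and satisfies $A\psi_u=\mathbf e_u$. Moreover $d_u\|\psi_u\|^2\le(o_uW_u)^2$.

For $\theta=1$, let $\psi_u$ be the average of $\mathbf e_v$ over the $\ell_u\ge1$ young leaves at $u$. Then $d_u\|\psi_u\|^2\le W_uo_u/\ell_u$. Here $\ell_u$ is at least the number of unmarked half-edges at $u$, which is binomial with parameters $o_u$ and $1-\delta$. Hence $o_u/\ell_u$ has bounded moments on the event that $u$ is guarded.

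In both cases $\sum_{u\in K}(d_u\|\psi_u\|^2)^j$ has mean $O(N)$. The vectors $\psi_u$ have disjoint supports. So $K'=\{u\in K:d_u\|\psi_u\|^2\le s\}$ satisfies (6), and $|K\setminus K'|$ has mean at most $CNs^{-j}$.

For a component of $\mathcal G-K$, let $T$ be the sum of the degrees of its nodes in $\mathcal G$. Then $Z\le s^{-j}\sum T^{j+1}$. There are two kinds of component.

- Subtrees of young children of guarded nodes have bounded moments of size. Their expected number is $O(N)$.
- An unguarded cluster together with its families has $T\le\sum_{u\in\mathcal C}o_uW_u$. Jensen's inequality gives
$$T^{j+1}\le D_{\mathcal C}^{\,j}\sum_{u\in\mathcal C}o_uW_u^{j+1}\le D_{\mathcal C}^\nu+\sum_{u\in\mathcal C}o_uW_u^{2j+2}.$$

By (16), $\mathbb E[Z;\Omega_N]\le CNs^{-j}$. Since $j$ is arbitrary, Lemma 2 gives (2). Together with Lemma 1, this completes the proof of the Theorem. ∎

# IV. CONCLUSIONS

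For the ER model, the second-order bulk exponent is exactly $1/2$ for $c<e$ and strictly larger for $c>e$. This proves the value predicted in Ref. [1] for $c<1$ and shows that the predicted value $1.0$ fails asymptotically for $1<c<e$. The proof also shows that the largest bulk spacing changes at $c=e$, from $N^{-o(1)}$ to at most a fixed negative power of $N$.

For the WS model, the exponent exceeds $1/2$ for every $0<p_r<1$. There is no change of class at $p_r=0.32$.

For the GRN model, the exponent is exactly $1/2$ for all kernels from uniform to linear attachment. The values $0.74$–$0.83$ fitted at $N=4000$ are therefore not asymptotic. This conclusion, like the one for $1<c<e$, does not depend on the bulk restriction, because restoring the omitted windows can only increase $V$.

We have not treated $c=e$, the endpoints $p_r=0$ and $p_r=1$, or the diffusion entropy. The precise exponent in the second class, and its dependence on the parameters, remain open.
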